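\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\title[Homogeneous spaces of arbitrary complexity]{Stable integrability of
homogeneous spaces of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous spaces, complexity, geodesic flows, Liouville
integrability, Mishchenko--Fomenko conjecture}
\subjclass[2020]{Primary 37J35, 53D25; Secondary 14M17, 53C30}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

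\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
To integrate a normal geodesic flow on a compact homogeneous space $G/K$ in
the sense of Liouville, one needs $c$ commuting integrals besides Noether's
ones, where $c$ is the complexity. We construct such integrals for arbitrary
isotropy groups after a stabilization. For every closed subgroup
$K\subset U(n)$ the flow on $U(n+1)/K$ is Liouville integrable with explicit
real integrals rational in momenta. The same holds for $SO(n+1)/K$, where
$K\subset SO(n)$ and $n\ge 11$. For every compact $G/K$ the geodesic flow of
the natural metric of nonnegative curvature on the tangent bundle of $G/K$ is
Liouville integrable with real polynomial integrals.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $K$ be a closed subgroup of $G$.
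The \emph{complexity} $c(G/K)$ is the minimal codimension of orbits of a Borel
subgroup of $G^{\C}$ in the affine homogeneous space $G^{\C}/K^{\C}$. In
mechanical terms, it is the number of degrees of freedom that are left in a
$G$-invariant Hamiltonian system on $T^*(G/K)$ after reduction by all its
symmetries, see~\cite{Vi}.

If $c(G/K)\le 1$, then all invariant systems are
integrable~\cite{My1},~\cite{My2}. The classification of these spaces was
completed by I.~V.~Arzhantsev and O.~V.~Chuvashova~\cite{AC}, and it shows that
they are rare. On the remaining spaces the first system to be considered is the
geodesic flow of a \emph{normal} metric, that is, of a metric induced by a
bi-invariant metric on $G$. A.~V.~Bolsinov and B.~Jovanovi\'c proved that this
flow is always integrable in the non-commutative sense~\cite{BJ1}. They also
deduced its Liouville integrability in the class of smooth functions, by gluing
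local integrals with the help of cut-off functions~\cite{BJ2}. According to a
conjecture of A.~S.~Mishchenko and A.~T.~Fomenko~\cite{MF2}, commuting integrals
should exist in the same class as the non-commuting ones. For normal metrics
this is the class of polynomials in momenta, see~\cite[\S6.2]{BJ4}; the
algebraic form of the problem is discussed in~\cite{Pa2}.

Apart from spaces of complexity $\le 1$, the conjecture has been proved for
several families. Among them are compact groups~\cite{MF1}, Stiefel
manifolds~\cite{BJ3}, adjoint orbits and torus bundles over
them~\cite{BJ3},~\cite{MP}, quotients of $SO(n)$ by block
subgroups~\cite{DGJ}, and Ledger--Obata spaces~\cite{Jo}. The proofs are based
on the shift of argument and on chains of subalgebras~\cite{Th}. They require
$K$ to have a large centralizer or to lie in a suitable chain of subgroups, and
they give no approach to a general subgroup.

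The aim of this paper is to construct commuting integrals with no assumptions on
the structure of $K$, at the price of a stabilization of the space. We do this
in two ways.

The first way is to add one coordinate. We prove that for \emph{every} closed
subgroup $K\subset U(n)$ the normal geodesic flow on $U(n+1)/K$ is Liouville
integrable by means of real integrals rational in momenta. The same is true for
$SO(n+1)/K$, where $K\subset SO(n)$ and $n\ge 11$ (Theorem~\ref{main}). Thus
among homogeneous spaces of these groups we integrate all those whose isotropy
group fixes a non-zero vector. The subgroup may be finite or disconnected, and
its $n$-dimensional representation is arbitrary. The integrals are easy to
describe. In the orthogonal case a momentum is a pair $(X,v)$, where
$X\in\so(n)$ and $v\in\R^n$. Apart from some degenerate cases, the integrals
complementary to Noether's ones are the $K$-invariant functions of the subspace
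$$
\operatorname{span}(v,\,X^2v,\,X^4v,\dots)\subset\R^n,
$$
regarded as a point of a Grassmannian.

The second way is to pass from $M=G/K$ to the manifold $TM$. It carries a
natural complete metric of nonnegative curvature~\cite{CG}, for which the zero
section is a totally geodesic copy of $M$. We prove that for \emph{every} pair
$(G,K)$ the geodesic flow of this metric is Liouville integrable by means of
real integrals polynomial in momenta (Theorem~\ref{tang}). In particular, any
normal geodesic flow is a subsystem of a polynomially integrable Riemannian
geodesic flow.

These results fall short of the conjecture itself. The integrals in
Theorem~\ref{main} have denominators, and the manifold in Theorem~\ref{tang} is
neither compact nor homogeneous. Remark~2 explains why our method cannot give
polynomial integrals on $G/K$.

Both proofs use the same device. We look for a $K$-equivariant map whose
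components are in involution and then take $K$-invariants of its values. For
Theorem~\ref{main} the map sends a skew-Hermitian operator to the involution
defined by a cyclic vector. This involution is classical: it underlies the
reduction of a Hermitian matrix to a real Jacobi matrix. Its level sets are
open parts of the real loci of adjoint orbits considered by
J.~J.~Duistermaat~\cite{Du}. Let us also mention that a cyclic vector is used in
the construction of canonical coordinates for $\mathfrak{gl}_n$ in~\cite{GK},
and that involutions were used to prove commutativity on spherical spaces
in~\cite{AV}. For Theorem~\ref{tang} the map is the momentum along the fibre,
and it serves as a variable shift of argument. Treating commuting variables as
parameters is an idea familiar from S.~T.~Sadetov's work~\cite{Sa}. The
independence of the integrals in this case is deduced
from~\cite{BJ3},~\cite{MP}.


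\section{Some facts about the complexity and commuting integrals}

Lie algebras are denoted by Gothic letters. We identify $\g^*$ with $\g$ by an
invariant inner product $\langle\, ,\rangle$ and put $\m=\kk^{\perp}$. Then
$T^*(G/K)=G\times_K\m$, and the momentum map is $P([g,x])=\Ad(g)x$. Invariant
polynomials on $\g$ are called \emph{Casimir functions}. The Hamiltonian of a
normal metric has the form $F\circ P$, where $F$ is a quadratic Casimir
function. We call a flow on the cotangent bundle of an $N$-dimensional manifold
\emph{Liouville integrable} in a given class of functions if it has $N$
integrals of this class that are in involution and are independent on a dense
open subset.

$G$-invariant functions on $T^*(G/K)$ are the same as $K$-invariant functions on
$\m$. We say that $y\in\g$ \emph{represents} the differential of such a function
$f$ at $x$ if $d_xf(\xi)=\langle y,\xi\rangle$ for all $\xi\in\m$. The Poisson
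bracket is given by
\begin{equation}\label{br}
\{f,h\}(x)=-\langle x,[y,z]\rangle ,
\end{equation}
where $y$ and $z$ represent $d_xf$ and $d_xh$, see~\cite{Th},~\cite{BJ3}. The
choice of representatives is irrelevant, because
$\langle x,[\xi,z]\rangle=d_xh([x,\xi])=0$ for $\xi\in\kk$. Since $K$ is
compact, any $K$-invariant real rational function is a ratio of invariant
polynomials.

We use two results on the shift of argument. Recall that for a fixed $a\in\g$
the functions $F(x+\lambda a)$, where $F$ is a Casimir function and
$\lambda\in\R$, are in involution on $\g$~\cite{MF1}. By $2t(G/K)$ denote the
maximal dimension of the adjoint orbits meeting $\m$.

\begin{theorem}\label{shift}
{\rm 1)} \cite{Bo} For any $x\in\g$ there is $a\in\g$ such that the restrictions
of the functions $F(\,\cdot\,+\lambda a)$ to the orbit $\Ad(G)x$ have rank
$\frac12\dim\Ad(G)x$ at some point.

{\rm 2)} \cite{BJ3}, \cite{MP} Let $G_\eta$ be the centralizer of $\eta\in\g$.
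The restrictions of the functions $F(\,\cdot\,+\lambda\eta)$ to $\g_\eta^\perp$
have rank $\dim G/G_\eta-t(G/G_\eta)$ at a generic point.
\end{theorem}

\begin{proposition}\label{count}
Let $f_1,\dots,f_d$ be independent $K$-invariant rational functions on $\m$ that
are in involution, and $d+t(G/K)\ge\dim G/K$. Then for some $a\in\g$ the
functions $f_i$ and $F(P+\lambda a)$ make any normal geodesic flow on $G/K$
Liouville integrable.
\end{proposition}

\begin{proof}
Invariant functions commute with functions of $P$, and the Hamiltonian is of
both kinds. So all our functions are integrals in involution. Take $x\in\m$ such
that the $d_xf_i$ are independent and $\dim\Ad(G)x=2t(G/K)$, and choose $a$ by
Theorem~\ref{shift},~1). Along the $G$-orbit of the point $[1,x]$ the functions
$f_i$ are constant, while the functions $F(P+\lambda a)$ have rank $t(G/K)$ at
some point. Hence the total rank at this point is at least $d+t(G/K)$. By
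analyticity, the same holds on a dense open subset.
\end{proof}

Let $c$ and $\rho$ be the complexity and the rank of $G^\C/K^\C$. By
$\s=\s(\g,\kk)$ denote the stationary subalgebra of a generic point for the
action of $K$ on $\m$.

\begin{theorem}\label{facts} \cite{Pa1}, \cite{My2}, \cite{Vi}
The algebra $\R[\m]^K$ has transcendence degree $2c+\rho$, the restrictions of
the Casimir functions to $\m$ generate a subalgebra of transcendence degree
$\rho$, and
$$
t(G/K)=\dim G/K-c-\rho,\qquad \rho=\rk\g-\rk\s .
$$
For generic $\eta\in\m$ one has $[\g_\eta,\g_\eta]\subset\kk\cap\g_\eta$.
\end{theorem}

Thus Proposition~\ref{count} asks for $c$ commuting invariants besides the
Casimir functions. For $c\le 1$ they obviously exist, and may be chosen
polynomial.

The pairs with $\s\ne 0$ are known. We need the following part of their
classification. The subalgebras in it are embedded in the standard way, up to
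conjugation by an isometry of $\C^n$ or $\R^n$.

\begin{theorem}\label{list} \cite{Lo}, see also \cite{BK}.

{\rm 1)} If $\kk\subset\su(n)$ and $\s(\su(n),\kk)$ is not commutative, then
$\kk$ has an ideal $\su(p)$ with $2p\ge n+2$, or $n$ is even and
$\kk=\ssp(n/2)$.

{\rm 2)} If $\kk\subset\so(n)$, $n\ge 11$, and $\s(\so(n),\kk)\ne 0$, then $\kk$
has an ideal $\so(p)$ with $2p\ge n+2$, or $n$ is even and
$[\kk,\kk]=\su(n/2)$.
\end{theorem}


\section{Involutions defined by a cyclic vector}

Let $\F=\R$ or $\C$. By $G_j$ denote the group of linear isometries of $\F^j$,
that is, $O(j)$ or $U(j)$. Write $\F^{n+1}=\F e\oplus\F^n$, where $e$ is a unit
vector orthogonal to $\F^n$. In this and the next sections $\g$ is the Lie
algebra of $G_{n+1}$ with the inner product $-\operatorname{Re}\tr(xy)$, and
$L=G_n$ is the stabilizer of $e$. Put $r=\rk\g$ and $N=(\dim\g-r)/2$.

We say that $x\in\g$ is \emph{cyclic} if $e,xe,\dots,x^ne$ is a basis of
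$\F^{n+1}$. This is an open condition. A cyclic element has simple spectrum, so
its adjoint orbit has dimension $2N$. If
\begin{equation}\label{block}
x=\begin{pmatrix}0&-v^*\\ v&X\end{pmatrix},\qquad X\in\lev,\ v\in\F^n,
\end{equation}
then the vectors $e,xe,\dots,x^je$ span the same subspace as
$e,v,Xv,\dots,X^{j-1}v$. Hence $x$ is cyclic if and only if $v$ is a cyclic
vector for $X$. Such a vector exists whenever $X$ has $n$ distinct complex
eigenvalues.

By an \emph{involution} we mean an antilinear isometry $\sigma$ of $\F^{n+1}$
such that $\sigma^2=1$ and $\sigma e=e$. (For $\F=\R$ antilinear means linear.)
The map $x\mapsto\sigma x\sigma$ is an orthogonal automorphism of $\g$, and it
preserves $\lev$ and $\lev^\perp$. Let $\g_\pm(\sigma)$ be its eigenspaces with
the eigenvalues $\pm1$.

\begin{lemma}\label{inv}
For any cyclic $x$ there is a unique involution $\sigma_x$ such that
$x\in\g_-(\sigma_x)$. The map $x\mapsto\sigma_x$ is real rational and
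$L$-equivariant.
\end{lemma}

\begin{proof}
The conditions $\sigma e=e$ and $\sigma x=-x\sigma$ force
$$
\sigma(x^je)=(-1)^jx^je,\qquad j=0,\dots,n.
$$
This proves the uniqueness, the rationality and the equivariance. To prove the
existence, note that the algebra $\F[x]$ is stable under $A\mapsto A^*$ and that
$A\mapsto Ae$ is a bijection from $\F[x]$ onto $\F^{n+1}$. Put
$\sigma(Ae)=A^*e$. Since $A$ is normal, $|A^*e|=|Ae|$. The other properties are
clear.
\end{proof}

All the involutions $\sigma_x$ belong to one class $Y$ under conjugation by $L$.
For $\F=\C$ it is the manifold $U(n)/O(n)$ of real structures on $\C^n$. For
$\F=\R$ the $(-1)$-eigenspace of $\sigma_x$ is spanned by $xe,x^3e,\dots$, or,
equivalently, by $v,X^2v,\dots$. So $Y$ is the Grassmannian of
$\lceil n/2\rceil$-dimensional subspaces of $\R^n$. The dimension of $Y$ is
$n(n+1)/2$ in the first case and $\lfloor n^2/4\rfloor$ in the second one. Thus
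in both cases $Y$ is a compact connected manifold, and
$$
\dim Y=N .
$$

\begin{proposition}\label{comm}
For any smooth functions $\varphi,\psi$ on $Y$ the functions $\varphi(\sigma_x)$
and $\psi(\sigma_x)$ are in involution on the set of cyclic elements of $\g$.
\end{proposition}

\begin{proof}
Fix a cyclic $x$ and put $\g_\pm=\g_\pm(\sigma_x)$. By the uniqueness in
Lemma~\ref{inv}, both functions are constant on a neighbourhood of $x$ in
$\g_-$. Hence their gradients $y,z$ at $x$ belong to $\g_-^\perp=\g_+$. Then
$[y,z]\in\g_+$, and $\langle x,[y,z]\rangle=0$.
\end{proof}

We also have to know when the subspace $\m$ contains no cyclic elements.

\begin{lemma}\label{mult}
Let $\kk$ be the Lie algebra of a closed subgroup of $SU(n)$ or $SO(n)$. Suppose
that all matrices in its orthogonal complement in $\su(n)$, respectively
$\so(n)$, have a multiple eigenvalue. Then $\s(\su(n),\kk)$ is not commutative,
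respectively $\s(\so(n),\kk)\ne0$.
\end{lemma}

\begin{proof}
Let $X$ be a generic element of the complement. In particular, the number of its
distinct eigenvalues is maximal. Let $E\subset\C^n$ be an eigenspace of $X$ with
$\dim E\ge2$. For any $Z$ in the complement the compression of $Z$ to $E$ is
scalar, since otherwise $X+\tau Z$ would have more distinct eigenvalues for
small $\tau\ne0$.

Therefore $Z$ is orthogonal to $\su(E)$ in the unitary case. In the orthogonal
case with a non-zero eigenvalue, $Z$ is orthogonal to $\su(E)$ acting on the
real part of $E\oplus\overline E$. For the zero eigenvalue the compression is
real, skew-symmetric and scalar, so it vanishes, and $Z$ is orthogonal to
$\so(E\cap\R^n)$. In each case we get a subalgebra that is contained in $\kk$
and commutes with $X$.
\end{proof}


\section{The method of integration}

Let $K$ be a closed subgroup of $L$, and $\m$ be the orthogonal complement of
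$\kk$ in $\g$. Note that $\lev^\perp\subset\m$. The first three steps concern
only $K$-invariant functions on $\m$ with the bracket~\eqref{br}, and in the
real case we allow there any $K\subset O(n)$.

Consider the Casimir functions $F_1,\dots,F_r$, where $F_j=\tr x^{2j}$ for
$\F=\R$ and $F_j=\tr(ix)^j$ for $\F=\C$. We regard $Y$ as a submanifold of
$\operatorname{End}_\R\F^{n+1}$. By $\mathcal A(K)$ denote the family consisting
of $F_1,\dots,F_r$ and of the functions $\varphi(\sigma_x)$, where $\varphi$ is
a $K$-invariant real polynomial on $\operatorname{End}_\R\F^{n+1}$.

\bigskip

{\it Step 1.}\ In Steps 1--3 we assume that
\begin{equation}\label{simple}
\text{$\lev\cap\m$ contains a matrix $X$ with $n$ distinct eigenvalues on
$\C^n$.}
\end{equation}
Then $\m$ contains a cyclic element $x$ of the form~\eqref{block}. So the
functions of $\mathcal A(K)$ restrict to $K$-invariant rational functions on
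$\m$. Their gradients in $\g$ represent the differentials of the restrictions.
By~\eqref{br} and Proposition~\ref{comm}, the restrictions are in involution.

\bigskip

{\it Step 2.}\ Let us show that the map $x\mapsto\sigma_x$ has a smooth section
with values in $\m$ over a non-empty open subset of $Y$.

Equip $Y$ with the normal metric, so that
$T_\sigma Y=\lev\cap\g_-(\sigma)$. The normal space to the orbit $K\sigma$ at
$\sigma$ is $\nu(\sigma)=\lev\cap\m\cap\g_-(\sigma)$, and
$$
\m\cap\g_-(\sigma)=\nu(\sigma)\oplus\bigl(\lev^\perp\cap\g_-(\sigma)\bigr).
$$
Let $Y^\circ$ be the dense open subset of $Y$ formed by the $K$-orbits of
maximal dimension. Over $Y^\circ$ the spaces $\m\cap\g_-(\sigma)$ have constant
dimension and form a smooth vector bundle. It suffices to find one cyclic
element in this bundle. Indeed, a local section $\sigma\mapsto x(\sigma)$
through this element has cyclic values, and $\sigma_{x(\sigma)}=\sigma$ by
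Lemma~\ref{inv}.

Take $x=X+u$ from Step~1, where $u\in\lev^\perp$, and put $\sigma=\sigma_x$.
Then $X\in\nu(\sigma)$ and $u\in\g_-(\sigma)$. Choose $\tau>0$ so small that
$\tau|X|$ is less than the injectivity radius of $Y$ and $\sigma$ is the only
point of $K\sigma$ nearest to $z=\exp_\sigma(\tau X)$. Take a sequence of points
of $Y^\circ$ converging to $\sigma$. In the $K$-orbit of the $j$-th point choose
a point $\sigma_j$ nearest to $z$. Any limit point of the sequence $\sigma_j$ is
a point of $K\sigma$ nearest to $z$. Hence $\sigma_j\to\sigma$.

For large $j$ the shortest geodesic from $\sigma_j$ to $z$ is unique, and it is
orthogonal to $K\sigma_j$. Thus $z=\exp_{\sigma_j}(\tau X_j)$, where
$X_j\in\nu(\sigma_j)$ and $X_j\to X$. The elements
$$
x_j=X_j+\tfrac12(u-\sigma_ju\sigma_j)\in\m\cap\g_-(\sigma_j)
$$
converge to $x$. So they are cyclic for large $j$, as required.

\bigskip

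{\it Step 3.}\ Now we estimate the rank of $\mathcal A(K)$. Invariant
polynomials separate the orbits of a compact group. Hence their restrictions to
$Y$ have rank at least $N-\dim K$ on a dense open subset. Take $\sigma$ in this
subset and in the domain of the section from Step~2, and put $x=x(\sigma)$. The
functions $\varphi(\sigma_x)$ on $\m$ have rank at least $N-\dim K$ at $x$, and
they are constant near $x$ along $\m\cap\g_-(\sigma)$.

We claim that $F_1,\dots,F_r$ are independent along this subspace. A non-trivial
linear combination $y$ of their gradients at $x$ is a non-zero polynomial in $x$
of degree $\le n$. Since $x$ is cyclic, $ye\ne 0$, that is, $y\notin\lev$.
Moreover, $\sigma y\sigma=y^*=-y$. So the projection of $y$ to $\lev^\perp$ is a
non-zero element of $\m\cap\g_-(\sigma)$, and $y$ is not orthogonal to it. This
proves the claim.

Consequently, under condition~\eqref{simple} the family $\mathcal A(K)$ contains
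\begin{equation}\label{rank}
N+r-\dim K
\end{equation}
independent functions on $\m$ in involution.

From now on $G=U(n+1)$, or $G=SO(n+1)$ and $K\subset SO(n)$. If~\eqref{simple}
holds, then $t(G/K)=N$. Since $2N+r=\dim G$, Proposition~\ref{count} applies.

\bigskip

{\it Step 4.}\ Suppose that $\kk$ has an ideal $\su(p)$ (for $\F=\C$) or
$\so(p)$ (for $\F=\R$, $n\ge11$) with $2p\ge n+2$. We reduce this case to the
previous one in a smaller dimension.

Put $q=n+1-p$, so that $1\le q<p$. Write $\F^{n+1}=V\oplus\F^p$, where
$\dim V=q$ and $e\in V$. Two different ideals of this kind would act on
orthogonal subspaces of $\F^n$, and this is impossible. So $K$ preserves $\F^p$.
Let $K_V$ be the image of $K$ in the isometry group of $V$, and put
$$
\widehat K=K_V\times G_p,\qquad \kappa=\dim K_V,\qquad
\e=\dim\widehat K-\dim K .
$$
Then $\e=0$ for $\F=\R$ and $\e\in\{0,1\}$ for $\F=\C$. The group $\widehat K$
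normalizes $\kk$ and acts on $\m$. Elements of $\m$ have the form
$$
x=\begin{pmatrix}A&-B^*\\ B&is\cdot 1_p\end{pmatrix},
$$
where $B$ is an arbitrary $p\times q$ matrix, $s\in\R$, and the pair $(A,s)$
satisfies some linear equations. The function $s$ vanishes on $\m$ if and only
if $\e=0$. For $\F=\C$ its differential is represented by an element of the Lie
algebra of $\widehat K$. Hence $s$ commutes with all $\widehat K$-invariant
functions on $\m$.

Write $\F^p=\F^q\oplus\F^{p-q}$. Let $\g'\subset\g$ be the Lie algebra of
isometries of $V\oplus\F^q$, and $\m'$ be the orthogonal complement of
$\kk\cap\g'$ in $\g'$. Put $\widehat K'=K_V\times G_q$ and
$S=G_{p-q}\subset\widehat K$. The algebra $\kk$ is the sum of $\kk\cap\g'$ and
of the ideal under consideration. It follows that
$x'\mapsto x'\oplus is\cdot1_{p-q}$ identifies $\m'$ with the subspace $\m^S$ of
$S$-fixed vectors. Clearly, $\widehat K\m^S=\m$.

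By the first fundamental theorem of invariant theory, a $G_q$-invariant rational
function on $\m'$ is a rational function of $A$, $s$ and $B^*B$. Therefore any
$\widehat K'$-invariant rational function on $\m'$ extends, by the same formula,
to a $\widehat K$-invariant rational function on $\m$.

This extension preserves the bracket. Indeed, the gradient of the extension at a
point $x\in\m^S$ belongs to $\m^S$. Subtracting from it a diagonal element of
$\su(p)$ if $\F=\C$, we get a representative of the differential that lies in
$\g'$. It also represents the differential of the initial function on $\m'$. So
formula~\eqref{br} gives the same value for $\g$ and for $\g'$. It remains to
use that the bracket of two extensions is $\widehat K$-invariant.

The subgroup $\widehat K'\subset G_{q-1}\times G_q\subset G_{2q-1}$ satisfies
condition~\eqref{simple}. To see this, take a block off-diagonal matrix whose
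$q\times(q-1)$ block has distinct non-zero singular values. A fortiori,
condition~\eqref{simple} holds for the smaller group $K'=K\cap G_{2q-1}$. Since
$\mathcal A(\widehat K')\subset\mathcal A(K')$, Step~1 shows that the family
$\mathcal A(\widehat K')$ is in involution on $\m'$. The subspace $\{s=0\}$ of
$\m'$ is the orthogonal complement of the Lie algebra of $\widehat K'$, so the
estimate~\eqref{rank} applies on it. Extending these functions to $\m$ and
adding $s$, we obtain $d$ independent $K$-invariant functions in involution,
where $d$ is indicated below.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\F$ & $d$ & $t_0$ & $\dim G/K$\\
\hline
$\R$ & $\frac12q(q+1)-\kappa$ & $pq-q$ & $\frac12q(q-1)+pq-\kappa$\\
\hline
$\C$ & $q^2+q-\kappa+\e$ & $2pq-q$ & $q^2+2pq-\kappa+\e$\\
\hline
\end{tabular}
\end{center}
\medskip

Here $2t_0$ is the dimension of the adjoint orbit of an element $x\in\m$ such
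that $A=0$, $s=0$, and $B$ has $q$ distinct non-zero singular values. This
element has $2q$ simple non-zero eigenvalues and a kernel of dimension $p-q$. In
both rows $d+t_0=\dim G/K$. Since $t(G/K)\ge t_0$, Proposition~\ref{count}
applies again.

\bigskip

{\it Step 5.}\ Finally, suppose that condition~\eqref{simple} fails, and that
$n\ge11$ if $\F=\R$. We apply Lemma~\ref{mult} and Theorem~\ref{list} to $\kk$
if $\F=\R$, and to the projection of $\kk$ to $\su(n)$ if $\F=\C$. (The
orthogonal complement of this projection in $\su(n)$ is contained in
$\lev\cap\m$.) Either we are in the situation of Step~4, or $n$ is even and
$\kk$ contains $\ssp(n/2)\subset\uu(n)$, respectively $\su(n/2)\subset\so(n)$.

The space $SU(n+1)/Sp(n/2)$ is spherical, and $SO(n+1)/SU(n/2)$ has complexity
one, see~\cite[Table~1, item~5, and Table~2, item~6]{AC}. The complexity is not
affected by the center of $G$, and it does not increase when the subgroup is
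enlarged. So $c(G/K)\le1$, and it remains to use Theorem~\ref{facts} and
Proposition~\ref{count}. All cases are now exhausted, and we arrive at

\begin{theorem}\label{main}
Let $G=U(n+1)$ and $K$ be any closed subgroup of $U(n)$, or let $G=SO(n+1)$,
$n\ge11$, and $K$ be any closed subgroup of $SO(n)$. Then the geodesic flow of
any normal metric on $G/K$ is Liouville integrable by means of real integrals
rational in momenta.
\end{theorem}

{\it Remark 1.}\ The restriction $n\ge 11$ is not needed if
condition~\eqref{simple} holds. This is so for all finite subgroups. More
generally, by the proof of Lemma~\ref{mult}, it is so whenever
$\kk\subset\so(n)$ contains no non-zero matrices of rank $\le4$. Under
condition~\eqref{simple} the additional integrals $\varphi(\sigma_x)$ are
bounded, homogeneous of degree zero, and analytic on the set of cyclic momenta.
The map $x\mapsto\sigma_x$ is the same for all $K$.


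\section{Tangent bundles of homogeneous spaces}

Now $G$ is an arbitrary compact connected Lie group, $K$ is an arbitrary closed
subgroup, and $M=G/K$ carries the normal metric defined by
$\langle\, ,\rangle$. The product metric on $G\times\m$ is $K$-invariant. Hence
the manifold $TM=G\times_K\m$ has a unique metric for which the projection
$G\times\m\to TM$ is a Riemannian submersion. We call it the \emph{natural}
metric. It is analytic, complete, and of nonnegative curvature~\cite{CG}. The
zero section is isometric to $M$. It is totally geodesic, being the fixed point
set of the isometry $[g,w]\mapsto[g,-w]$.

Points of $T^*(G\times\m)$ are written as $(g,x,w,\eta)$, where $x\in\g$ is the
left-invariant momentum on $G$, and $\eta\in\m$ is the momentum conjugate to
$w\in\m$. The cotangent bundle of $TM$ is the symplectic reduction $Z/K$, where
$$
Z=\{(g,x,w,\eta)\mid x_\kk=[w,\eta]_\kk\},
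$$
and the subscript denotes the orthogonal projection to $\kk$. The Hamiltonian of
the geodesic flow is $\frac12(|x|^2+|\eta|^2)$.

\bigskip

{\it Step 1.}\ For $a\in\g$ consider the functions
\begin{equation}\label{fam}
I(\eta),\qquad F(x+\lambda\eta),\qquad F(\Ad(g)x+\lambda a),
\end{equation}
where $I\in\R[\m]^K$, $F$ is a Casimir function, and $\lambda\in\R$. They are
$K$-invariant and polynomial in momenta, and their linear span contains the
Hamiltonian. None of them depends on $w$, so $\eta$ enters their brackets as a
constant. Hence the functions of the second kind commute with each other, and so
do the functions of the third kind. The second kind commutes with the third one,
because left-invariant functions on $T^*G$ commute with right-invariant ones.
Thus~\eqref{fam} is a family of integrals in involution on $Z/K$.

\bigskip

{\it Step 2.}\ Fix a generic $\eta\in\m$ and put $\s=\kk\cap\g_\eta$. An element
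$\xi\in\kk$ is orthogonal to $[\m,\eta]$ if and only if $[\xi,\eta]=0$. So the
image of the map $w\mapsto[w,\eta]_\kk$ is the orthogonal complement of $\s$ in
$\kk$. Let $Z_\eta$ be the fibre of $Z$ over $\eta$. We see that
$(g,x,w,\eta)\mapsto(g,x)$ is a surjective submersion from $Z_\eta$ onto
$G\times\s^\perp$.

By Theorem~\ref{facts}, $\s^\perp=\g_\eta^\perp\oplus\mathfrak z$, where
$\mathfrak z$ is a subspace of the center of $\g_\eta$. By
Theorem~\ref{shift},~2) and Proposition~\ref{count}, one can choose $a$ so that
the restrictions of the functions of the second and the third kinds to
$G\times\g_\eta^\perp$ have rank $\dim\g_\eta^\perp$ at some point.

Further, if $F$ is homogeneous of degree $j$, then the coefficient of
$\lambda^{j-1}$ in $F(x+\lambda\eta)$ equals
$\langle\operatorname{grad}F(\eta),x\rangle$. For a compact linear group the
gradients of invariant polynomials at a point span the fixed subspace of its
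stabilizer. In our case this subspace is the center of $\g_\eta$. Hence these
coefficients vanish on $\g_\eta^\perp$ and have rank $\dim\mathfrak z$ on
$\mathfrak z$. Altogether, the family~\eqref{fam} has rank at least
$\dim\g-\dim\s$ along $Z_\eta$ at some point.

\bigskip

{\it Step 3.}\ The projection $Z\to\m$ to the variable $\eta$ is a submersion.
The functions $I(\eta)$ are constant on its fibres, and their rank at a generic
$\eta$ is the codimension $\dim\m-\dim\kk+\dim\s$ of the orbit $K\eta$. So at
some point of $Z$ the rank of the family~\eqref{fam} is at least
$$
(\dim\m-\dim\kk+\dim\s)+(\dim\g-\dim\s)=2\dim\m=\dim TM .
$$
Since $Z$ is connected and the functions are analytic, this holds on a dense
open subset. We obtain

\begin{theorem}\label{tang}
For any compact connected Lie group $G$ and any closed subgroup $K$, the
geodesic flow of the natural metric on the manifold $T(G/K)$ is Liouville
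integrable by means of real analytic integrals polynomial in momenta. A complete
set of integrals is contained in the family~\eqref{fam} for a suitable
$a\in\g$.
\end{theorem}

{\it Remark 2.}\ In both constructions we started from a $K$-stable space of
functions in involution on which $K$ acts non-trivially. Suppose that such a
space consists of smooth functions on the whole of $\g$. For $f$ in this space
and $\xi\in\kk$, regarded as a linear function on $\g$, we have
$\{f,\{f,\xi\}\}=0$. So $\xi$ is an affine function of time along the
Hamiltonian flow of $f$. The adjoint orbits are compact, hence $\{f,\xi\}=0$,
and the identity component of $K$ acts on the space trivially. Thus for a
connected subgroup the method needs either singularities, as in
Theorem~\ref{main}, or non-compact directions, as in Theorem~\ref{tang}. Whether
every normal geodesic flow is itself polynomially integrable is left open.

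\end{document}
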